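# The Liu–Maxim divisibility theorem from one Morse function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Maxim proved that the characteristic varieties of a projective hypersurface complement, below the top degree, are contained in the local Alexander varieties along any one irreducible component. We give a short proof of the full theorem using ordinary Morse theory and the Mayer–Vietoris sequence. The proof uses no sheaves, Artin vanishing, duality, Lefschetz theorem, stratified Morse theory or resolution of singularities.

## 1. Introduction

### 1.1. The theorem

Let $X$ be a connected space of finite CW homotopy type. Write $\mathcal V_{\le k}(X)$ for the set of characters $\chi:\pi_1X\to\mathbb C^*$ whose rank one local system $L_\chi$ has $H_i(X;L_\chi)\ne0$ for some $i\le k$.

An epimorphism $\nu:\pi_1X\to\mathbb Z^s$ defines a cover $X^\nu$. Write $\mathcal W_{\le k}(X,\nu)\subset(\mathbb C^*)^s$ for the union of the supports of the $\mathbb C[\mathbb Z^s]$-modules $H_i(X^\nu;\mathbb C)$, $i\le k$. We omit $\nu$ when it is the projection to $H_1(X;\mathbb Z)/\text{torsion}$.

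Let $f=f_1\cdots f_r$ be a reduced homogeneous polynomial of degree $d$ on $\mathbb C^{n+1}$, with irreducible factors $f_j$ of degree $d_j$. Let $V=V_1\cup\dots\cup V_r\subset\mathbb P^n$ be its zero set, and put
$$U=\mathbb P^n\setminus V,\qquad M=\mathbb C^{n+1}\setminus f^{-1}(0).$$
(Our $U$ is the $M^*$ of [LM].) The winding numbers of the $f_j$ identify $H_1(M;\mathbb Z)$ with $\mathbb Z^r$, and $H_1(U;\mathbb Z)$ is its quotient by $(d_1,\dots,d_r)$ [D1, §4.1]. So the character group of $M$ is $(\mathbb C^*)^r$, and that of $U$ is
$$\Theta=\Big\{\lambda\in(\mathbb C^*)^r:\ \prod_j\lambda_j^{d_j}=1\Big\}.$$
Let $\Theta^0$ be the identity component of $\Theta$.

For $x\in V$, let $B_x$ be a small ball about $x$ in an affine chart, and put $U_x=U\cap B_x$ and $I_x=\{j:x\in V_j\}$. The winding numbers of the $f_j$ with $j\in I_x$ define an epimorphism $\nu_x:\pi_1U_x\to\mathbb Z^{I_x}$. The *uniform local Alexander variety* is
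$$\mathcal W^{\rm unif}_{\le k}(x)=\{\lambda\in(\mathbb C^*)^r:\ (\lambda_j)_{j\in I_x}\in\mathcal W_{\le k}(U_x,\nu_x)\}.$$

Fix a complex algebraic Whitney stratification of $V$ with connected strata, so that each $V_j$ is a union of strata. Choose any point $x_S$ in each stratum $S$.

**Theorem 1 (Liu–Maxim [LM]).**

(a) *For every $k\ge0$,*
$$\mathcal W_{\le k}(M)=\mathcal V_{\le k}(M)=\mathcal V_{\le k}(U)\subset\Theta,\qquad \mathcal W_{\le k}(U)=\mathcal V_{\le k}(U)\cap\Theta^0 .$$

(b) *For $0\le k\le n-1$,*
$$\mathcal V_{\le k}(U)\ \subset\bigcup_{\substack{S\subset V_1\\ \dim_{\mathbb C}S\ge n-k-1}}\mathcal W^{\rm unif}_{\le k}(x_S).\tag{1}$$

This contains Theorems 1.1 and 1.2 of [LM], in the precise form given in §5.1 of that paper. There the right side of (1) is taken over all local degrees, so it contains ours.

### 1.2. Earlier proofs

Theorem 1 extends results of Libgober [L1], Maxim [Ma] and Dimca–Maxim [DM]. The proof in [LM] works with perverse sheaves over $\mathbb C[\mathbb Z^r]$ on the complement of $V$ and an auxiliary hyperplane. Two shorter routes to results of this type are known.

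* **The sheaf route**, due to Cohen–Dimca–Orlik [CDO] and developed in [D2, §6.4] and [D3], treats one local system at a time. Its direct image on the affine variety $\mathbb P^n\setminus V_1$ is perverse up to a shift, and Artin vanishing with Verdier duality gives the case $k=n-1$. Smaller $k$ follow from the Lefschetz theorem for a generic linear section. This is the shortest earlier argument I know.
* **The topological route** goes back to Libgober [L1, L2]; see also [Wo, WS]. It first invokes a Lefschetz theorem for quasi-projective varieties, such as those of [HL] and [GM, Part II], to move the homology into a neighbourhood of one component. It then analyses that neighbourhood by Mayer–Vietoris arguments.

In both routes the global step is supplied by a substantial quoted theorem.

### 1.3. What is new

The contribution is the proof. It rests on two observations.

1. **The global step needs no control near the other components.** We push a cycle upward along a proper Morse function on $U$ and allow it to run towards any part of $V$. The function is chosen so that, on its way to the wrong part of $V$, the cycle must cross a certain wall, and can cross it only near $V_1$. Cutting along the wall gives the cycle we want (Lemma 3).
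2. **No transversality is needed.** The linear subspace that accounts for the bound $\dim S\ge n-k-1$ only has to miss the smaller strata. All $k$ are therefore treated at once.

We obtain the following statement, which involves no stratification. We set $\dim\emptyset=-1$.

**Theorem 2.** *Let $L$ be any local system of abelian groups on $U$, and let $0\le k\le n-1$. Let $Z\subset\mathbb P^n$ be a closed algebraic set with $\dim Z\le n-k-2$. Suppose each point of $V_1\setminus Z$ has arbitrarily small open neighbourhoods $B$ with $H_q(U\cap B;L)=0$ for all $q\le k$. Then $H_i(U;L)=0$ for all $i\le k$.*

I claim no novelty for the statements of Theorem 2 or of the lemmas. In particular, Lemma 3 also follows from the Lefschetz theorem of [GM, Part II, §1.2]. I have not seen the direct proof given here.

Several ingredients are classical. The index estimate is that of Andreotti–Frankel [AF]. The choice of Morse function was suggested by the topology of Runge pairs [AN]; compare [So] for partially positive Levi forms. Lemma 4 is the usual shrinking argument from the theory of homological local connectedness. Lemma 5 is due to Papadima–Suciu [PS, Theorem 3.6]. The index estimate and all three lemmas are proved below.

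### 1.4. Facts used without proof

Besides basic algebraic topology with local coefficients, we use three textbook facts.

**(F1)** If $\varphi$ is a smooth function on a submanifold of $\mathbb R^N$, then $\varphi+\ell$ is a Morse function for almost every linear form $\ell$ [GP, Ch. 1, §7].

**(F2)** Let $\rho\ge 0$ be a proper Morse function on a manifold without boundary, and let $c<R$ be regular values. Up to homotopy, $\{\rho\ge c\}$ is obtained from $\{\rho\ge R\}$ by attaching one cell for each critical point in $\rho^{-1}[c,R]$. The dimension of the cell is the number of positive eigenvalues of the Hessian. This is [Mi, §3] applied to $-\rho$.

**(F3)** For small concentric balls $B_x$, the sets $U\cap B_x$ have finite CW homotopy type, and the inclusions between them are homotopy equivalences. Near a point of a stratum $S$, the stratified pair $(\mathbb P^n,V)$ is topologically the product of a ball in $S$ with a cone [D1, Ch. 1], [GM, Part I, §1.4].

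Theorem 2 uses only (F1) and (F2). Fact (F3) is needed already to make the right side of (1) independent of the balls and of the points $x_S$.

## 2. Moving cycles

In §§2–3, $L$ is any local system on $U$, and all homology is singular homology with coefficients in $L$.

**Lemma 3.** *Let $\ell_1,\dots,\ell_m$ be any linear forms, $m\ge0$, and let $T\subset\mathbb P^n$ be any open neighbourhood of*
$$Y=\{f_1=\ell_1=\dots=\ell_m=0\}.$$
*Then $H_i(U\cap T)\to H_i(U)$ is surjective for $i<n-m$.*

*Proof.* Let $z$ be an $i$-cycle in $U$, with compact support $|z|$.

**Step 1: the function.** Put $e=d_1$ and
$$b=\frac{\kappa\,|f|^{2e}}{|f_1|^{2d}+\sum_j|\ell_j|^{2de}},\qquad\kappa>0 .$$
The numerator and denominator have the same degree, so $b$ is a smooth function on $\mathbb P^n\setminus Y$. It is positive on $U$ and zero on $V\setminus Y$. Choose $\kappa$ so that $b>2$ on $|z|$. The set
$$C=\{x\in\mathbb P^n\setminus T:\ b(x)\ge1\}$$
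is compact and misses $V$, so it is a compact subset of $U$.

The monomials of degree $d$, divided by $f$, give a closed holomorphic embedding $w:U\to\mathbb C^N$. Rescale it so that $\|w\|<\frac12$ on $C$. For $a\in\mathbb C^N$ put
$$\rho=b+\|w-a\|^2 .$$
Up to a constant, $\rho$ is $b+\|w\|^2-2\operatorname{Re}\langle w,a\rangle$. By (F1) we can therefore choose $a$ with $\|a\|<\frac12$ so that $\rho$ is a Morse function on $U$. It is proper, because $b\ge0$ and $w$ is proper. By construction,
$$\rho>2\ \text{ on }|z|,\qquad\qquad\rho<2\ \text{ on }\{b=1\}\setminus T.\tag{2}$$

**Step 2: at each critical point, the Hessian $Q$ of $\rho$ has at least $n-m$ positive eigenvalues.** The functions $g=f^e/f_1^d$ and $u_j=\ell_j^{de}/f_1^d$ are holomorphic on $U$, and
$$b=\frac{\kappa|g|^2}{1+\|u\|^2},\qquad u=(u_1,\dots,u_m).$$
Let $P$ be the kernel of $du$ at the critical point, so $\dim_{\mathbb C}P\ge n-m$.

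Recall that the Levi form $\operatorname{Lev}_\varphi(v)=\sum\varphi_{p\bar q}v_p\bar v_q$ of a real function commutes with holomorphic pullback. Hence, for $0\ne v\in P$,
$$\operatorname{Lev}_\rho(v)=\frac{\kappa\,|dg(v)|^2}{1+\|u\|^2}+\|dw(v)\|^2>0 .$$
With $J$ denoting multiplication by $\sqrt{-1}$, this gives
$$Q(v)+Q(Jv)=4\operatorname{Lev}_\rho(v)>0.$$
So a real subspace $A\subset P$ on which $Q\le0$ satisfies $A\cap JA=0$, and hence $\dim_{\mathbb R}A\le\dim_{\mathbb C}P$. Diagonalizing $Q|_P$, we find at least $\dim_{\mathbb C}P\ge n-m$ positive eigenvalues.

**Step 3: push and cut.** Choose a regular value $c>2$ with $\rho>c$ on $|z|$, and a regular value $R>c$ with $\rho<R$ on $C$. Put $E=\{\rho\ge c\}$. Since $i<n-m$, Step 2 and (F2) give $H_i(E,\{\rho\ge R\})=0$. So $z$ is homologous **in $E$** to a cycle $z'$ that misses $C$.

Consider the open subsets of $E$
$$E_+=E\cap\big(T\cup\{b>1\}\big),\qquad E_-=E\cap\big(T\cup\{b<1\}\big)=E\setminus C .$$
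By (2), $E$ meets the wall $\{b=1\}$ only inside $T$, so $E_+\cup E_-=E$. Also $E_+\cap E_-=E\cap T$. The cycle $z$ lies in $E_+$, the cycle $z'$ lies in $E_-$, and they have the same class in $E$. By exactness of the Mayer–Vietoris sequence
$$H_i(E\cap T)\longrightarrow H_i(E_+)\oplus H_i(E_-)\longrightarrow H_i(E),$$
the pair $([z],[z'])$ comes from $H_i(E\cap T)$. Thus $z$ is homologous to a cycle in $E\cap T\subset U\cap T$. ∎

## 3. Killing cycles, and the proof of Theorem 2

For an open set $O\subset\mathbb P^n$, write $h_q(O)=H_q(U\cap O)$.

**Lemma 4.** *Suppose each point of a set $Y\subset\mathbb P^n$ has arbitrarily small open neighbourhoods $B$ with $h_q(B)=0$ for all $q\le k$. Let $i\le k$, let $K\subset Y$ be compact, and let $O\supset K$ be open. Then there is an open set $T$ with $K\subset T\subset O$ such that $h_i(T)\to h_i(O)$ is zero.*

*Proof.* We use induction on $i$, the case $i<0$ being trivial. Fix $O$, and call a compact subset of $Y\cap O$ *good* if it has such a neighbourhood $T$. By hypothesis, $K$ is a finite union of good sets. So it suffices to show that $K_1\cup K_2$ is good whenever $K_1$ and $K_2$ are good, say with neighbourhoods $T_1$ and $T_2$.

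By induction there is an open set $G$ with $K_1\cap K_2\subset G\subset T_1\cap T_2$ such that $h_{i-1}(G)\to h_{i-1}(T_1\cap T_2)$ is zero. The disjoint compact sets $K_j\setminus G$ have disjoint open neighbourhoods $G_j\subset T_j$. Put $T_j'=G\cup G_j$. Then $K_j\subset T_j'\subset T_j$ and $T_1'\cap T_2'=G$. The Mayer–Vietoris boundary maps form a commutative square
$$\begin{array}{ccc}
h_i(T_1'\cup T_2')&\xrightarrow{\ \partial\ }&h_{i-1}(G)\\
\downarrow&&\ \ \downarrow{\scriptstyle 0}\\
h_i(T_1\cup T_2)&\xrightarrow{\ \partial\ }&h_{i-1}(T_1\cap T_2).
\end{array}$$
Hence the image of the left vertical map comes from $h_i(T_1)\oplus h_i(T_2)$, which maps to zero in $h_i(O)$. Take $T=T_1'\cup T_2'$. ∎

**Proof of Theorem 2.** Put $m=n-k-1$. Since $\dim Z<m$, there are linear forms $\ell_1,\dots,\ell_m$ with no common zero on $Z$: choose each so that it does not vanish identically on any component of what the previous ones cut out of $Z$. The compact set
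$$Y=\{f_1=\ell_1=\dots=\ell_m=0\}$$
then lies in $V_1\setminus Z$.

Let $i\le k$. Lemma 4, with $K=Y$ and $O=\mathbb P^n$, gives a neighbourhood $T$ of $Y$ for which $H_i(U\cap T)\to H_i(U)$ is zero. By Lemma 3 this map is surjective, since $i<k+1=n-m$. Hence $H_i(U)=0$. ∎

## 4. Proof of Theorem 1

It remains to translate Theorem 2 into the language of [LM].

**Lemma 5.** *Let $X$ and $\nu$ be as in §1.1, and let $\lambda\in(\mathbb C^*)^s=\operatorname{Hom}(\mathbb Z^s,\mathbb C^*)$. Then $\lambda\in\mathcal W_{\le k}(X,\nu)$ if and only if $\lambda\circ\nu\in\mathcal V_{\le k}(X)$.*

*Proof.* We may assume that $X$ is a finite complex. Let $F$ be the cellular chain complex of $X^\nu$, localized at the maximal ideal of $\lambda$. It is a complex of finitely generated free modules over a Noetherian local ring with residue field $\mathbb C$. The point $\lambda$ lies in the support of $H_i(X^\nu;\mathbb C)$ exactly when $H_i(F)\ne0$. The reduction $F\otimes\mathbb C$ modulo the maximal ideal computes $H_*(X;L_{\lambda\circ\nu})$.

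Suppose $H_q(F)=0$ for all $q<i$. Then the exact sequence $F_i\to\dots\to F_0\to0$ splits, so $F$ is the direct sum of a contractible complex and a complex in degrees $\ge i$. Right exactness gives $H_i(F\otimes\mathbb C)=H_i(F)\otimes\mathbb C$. By Nakayama's lemma, this vanishes if and only if $H_i(F)$ does. So $F$ and $F\otimes\mathbb C$ are either both acyclic or have their first nonzero homology in the same degree. ∎

**Proof of (a).** Consider the $\mathbb C^*$-bundle $M\to U$. The monodromy of $L_\lambda$ around a fibre is $\prod_j\lambda_j^{d_j}$. If $\lambda\notin\Theta$, the fibres have zero twisted homology, so $H_*(M;L_\lambda)=0$.

If $\lambda\in\Theta$, then $L_\lambda$ is pulled back from $U$, and we have the Gysin sequence
$$H_{i-1}(U;L_\lambda)\to H_i(M;L_\lambda)\to H_i(U;L_\lambda)\to H_{i-2}(U;L_\lambda).$$
The middle map is an isomorphism whenever $H_q(U;L_\lambda)=0$ for all $q<i$. So $M$ and $U$ have their first nonzero twisted homology, if any, in the same degree. This proves $\mathcal V_{\le k}(M)=\mathcal V_{\le k}(U)\subset\Theta$.

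The two statements about $\mathcal W_{\le k}$ follow from Lemma 5, because $H_1(M;\mathbb Z)$ is free and $\Theta^0$ is the character group of $H_1(U;\mathbb Z)/\text{torsion}$. ∎

**Proof of (b).** We first check that $\mathcal W^{\rm unif}_{\le k}(x)$ is constant along a stratum $S$. The set $I_x$ is constant on $S$. Let $\Omega\subset B_x$ be a product neighbourhood of $x\in S$, as in (F3). For $y\in S\cap\Omega$, the inclusion $U_y\subset U\cap\Omega$ is a homotopy equivalence, as one sees by interleaving balls about $y$ with product neighbourhoods of $y$. This inclusion preserves winding numbers. So the local Alexander modules are locally constant on $S$ up to isomorphism, and $S$ is connected.

Now let $\lambda\in\Theta$ lie outside the right side of (1). Let $Z$ be the union of the closures of the strata in $V_1$ of dimension at most $n-k-2$. A point $x\in V_1\setminus Z$ lies in a stratum of dimension at least $n-k-1$, so
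$$(\lambda_j)_{j\in I_x}\notin\mathcal W_{\le k}(U_x,\nu_x).$$
For $j\notin I_x$, the function $f_j$ has no zero on $B_x$, so its winding number along every loop in $U_x$ is zero. Hence $L_\lambda|_{U_x}$ has monodromy $(\lambda_j)_{j\in I_x}\circ\nu_x$. Lemma 5 gives $H_q(U_x;L_\lambda)=0$ for all $q\le k$ and all small balls $B_x$. By Theorem 2, $\lambda\notin\mathcal V_{\le k}(U)$. ∎

## 5. The two variants in [LM]

**Hyperplane arrangements** ([LM, Theorem 1.3]). If $V$ is an arrangement, then $U_x$ is homotopy equivalent to the complement of the central arrangement indexed by $I_x$, and $\nu_x$ is the abelianization. Part (a), applied to this central arrangement, gives
$$\mathcal W_{\le k}(U_x,\nu_x)=\mathcal V_{\le k}(U_x)\subset\Big\{\prod_{j\in I_x}\lambda_j=1\Big\}.$$
Intersecting (1) with $\Theta=\{\prod_j\lambda_j=1\}$ yields, for $k\le n-1$,
$$\mathcal V_{\le k}(U)\subset\bigcup_{\substack{S\subset V_1\\ \dim S\ge n-k-1}}\mathcal V_{\le k}(U_{x_S})\times\Big\{\prod_{j\notin I_{x_S}}\lambda_j=1\Big\}.$$

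**Hypersurfaces transversal at infinity** ([LM, §4.2]). Let $H$ be a hyperplane transverse to all strata of $V$, and put $U'=U\setminus H$. The characters of $U'$ are the points $\lambda\in(\mathbb C^*)^r$, with monodromy $\lambda_0=\prod_j\lambda_j^{-d_j}$ around $H$. Lemma 5 gives $\mathcal W_{\le k}(U')=\mathcal V_{\le k}(U')$.

At a point $x\in V\cap H$, transversality lets us choose the product structure in (F3) with a local equation of $H$ as one coordinate on the ball. So at every $x\in H$, the local complement of $V\cup H$ is homotopy equivalent to $U_x\times S^1$, where $U_x=B_x$ if $x\notin V$. The monodromy is $(\lambda_j)_{j\in I_x}\circ\nu_x$ on the first factor and $\lambda_0$ on the second. We now use the Künneth formula and apply Theorem 2 to the hypersurface $V\cup H$, twice.

* If $\lambda_0\ne1$, all local homology along $H$ vanishes. Taking $H$ as the distinguished component and $Z=\emptyset$ gives $\mathcal V_{\le n-1}(U')\subset\Theta$.
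* If $\lambda$ lies outside the right side of (1), the local homology vanishes in degrees $\le k$ along $V_1\setminus Z$, with $Z$ as in §4. So (1) also holds with $\mathcal V_{\le k}(U')$ on the left.
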